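# A short proof of Scannell's theorem on spacelike slices of flat spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scannell proved that a closed 3-manifold is a spacelike slice of a flat spacetime if and only if it is modelled on $\mathbb H^3$, $\mathbb E^3$ or $\mathbb H^2\times\mathbb R$. We give an elementary proof that works in every dimension. The universal cover of the slice lies on one side of a spacelike hyperplane in Minkowski space. An integral over the spacelike support hyperplanes then defines a smooth invariant convex function, and the Gauss map of a level set yields the geometric structure. The proof uses no 3-manifold topology, no structure theory of discrete groups and no finite covers.

## 1. Introduction

Manifolds and maps are smooth, and $M$ is a closed connected $n$-manifold, not necessarily orientable. Following [Sc], call $M$ a *spacelike slice of a flat spacetime* if it has a spacelike embedding, with trivial normal bundle, in a Lorentzian $(n+1)$-manifold locally isometric to Minkowski space. Say that $M$ is *modelled on* a Riemannian manifold $X$ if it has a metric locally isometric to $X$.

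**Theorem.** *$M$ is a spacelike slice of a flat spacetime if and only if it is modelled on $\mathbb H^k\times\mathbb E^{n-k}$ for some $0\le k\le n$.*

Here $\mathbb H^0$ is a point and $\mathbb H^1$ is a line. For $n=3$ the models are therefore $\mathbb E^3$, $\mathbb H^2\times\mathbb R$ and $\mathbb H^3$, and the statement is exactly [Sc, Theorem 1.1].

### Previous proofs

Mess [Me] treated slices of dimension 2. Scannell's proof for $n=3$ splits into four cases according to the rank of the translation subgroup of the holonomy. It invokes the Gabai–Meyerhoff–Thurston rigidity theorem, the Seifert fiber space theorem, and theorems of Waldhausen, Stallings, Evans–Moser and Auslander. It also needs an Euler number calculation and a group cohomology calculation.

The best previous result I know is due to Barbot [Ba, Theorem 1.2], who removed the 3-manifold topology. He showed in all dimensions that, up to finite covers, a maximal globally hyperbolic flat spacetime with closed Cauchy hypersurfaces is a translation spacetime, a Misner spacetime, or a twisted product of a standard spacetime by a Euclidean torus. The topology of the slices is a corollary of this classification, whose proof is a long case analysis of holonomy groups and their invariant domains. Andersson [An] and Bonsante [Bo] studied the case in which the slice is assumed to be hyperbolic.

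### What is new

The contribution of this paper is the proof. We do not classify holonomy groups or spacetimes. We construct an equivariant local diffeomorphism $\widetilde M\to\mathbb H^k\times\mathbb E^{n-k}$ directly, by one argument for all $k$. The main steps are a direct proof that a spacelike support hyperplane exists (Lemma 1) and the use of the integral (3).

Beyond calculus, ordinary differential equations and tubular neighborhoods, we use two textbook facts.

* **(A)** A simply connected manifold locally isometric to Minkowski space admits a local isometry to Minkowski space, its *developing map*. This map is unique up to composition with an isometry.
* **(B)** A local isometry from a complete connected Riemannian manifold to a connected Riemannian manifold of the same dimension is a covering map.

Several ingredients have precedents. The graph argument in §2 is standard [Ha, Me, Sc], and we repeat it in full. Null support hyperplanes are basic tools in [Me, Bo, Ba], and the observation that an invariant null coordinate rules out a closed slice appears in [Ba, §3.3]. The limit of hyperboloids in Lemma 1 is in the spirit of the Cauchy horospheres of [GV]. Equivariant support functions are used in [BF]. The integral (3) is an inhomogeneous version of the Koszul–Vinberg characteristic function of a convex cone [Vi].

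## 2. Setting

Write Minkowski space as $V=\mathbb R^n\times\mathbb R$, with coordinate functions $z$ and $t$ and inner product
$$\langle (z,t),(z',t')\rangle=z\cdot z'-tt'.$$
Let $I=\{t>|z|\}$ be the open future cone. Throughout §§2–5, $M$ is a spacelike slice of a flat spacetime and $\Gamma=\pi_1(M)$.

Apply (A) to the universal cover of a tubular neighborhood of $M$. This gives an isometric action $\gamma x=A_\gamma x+b_\gamma$ of $\Gamma$ on $V$ and an equivariant spacelike immersion $D:\widetilde M\to V$. A unit normal field of $M$ develops to a unit timelike field $\nu:\widetilde M\to V$ with $\nu(\gamma p)=A_\gamma\nu(p)$. Choose its sign so that it takes values in $I$. It follows that $A_\gamma I=I$ for all $\gamma$.

The metric induced by $D$ is complete, since it is lifted from $M$. The pullback of the Euclidean metric by $z\circ D:\widetilde M\to\mathbb R^n$ is at least as large, so it too is a complete Riemannian metric. By (B), $z\circ D$ is a covering, hence a diffeomorphism. Thus $D$ identifies $\widetilde M$ with a $\Gamma$-invariant graph
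$$S=\{(z,f(z)):z\in\mathbb R^n\},\qquad |df|<1.$$

Fix a compact set $K\subset S$ with $\Gamma K=S$. Since $f$ is 1-Lipschitz, the open regions above and below $S$ are $S+I$ and $S-I$. Both are $\Gamma$-invariant. Put
$$\Omega=S+I=\{t>f(z)\}.$$

## 3. A spacelike support hyperplane

**Lemma 1.** *After reversing time if necessary, there is a point $p\in S$ such that $\langle x-p,\nu(p)\rangle\le0$ for all $x\in S$.*

*Proof.* **Step 1.** We show that at least one of $|z|+f(z)$ and $|z|-f(z)$ tends to $+\infty$ as $|z|\to\infty$.

Suppose neither does. Then there are a constant $C$ and points $z_i$ with $|z_i|\to\infty$, $z_i/|z_i|\to\theta$ and $|z_i|+f(z_i)\le C$. For every $z$,
$$f(z)\le f(z_i)+|z-z_i|\le C+|z-z_i|-|z_i|\longrightarrow C-\theta\cdot z.$$
So some null hyperplane lies weakly above $S$. The same argument applied to $-f$ gives one weakly below $S$.

Two affine functions $\ell_-\le\ell_+$ on $\mathbb R^n$ differ by a constant. Hence all null hyperplanes lying above or below $S$ are parallel, and they are level sets of $a=t+\theta\cdot z$. The lowest one above $S$ and the highest one below $S$ are therefore each $\Gamma$-invariant. They are distinct because $S$ is spacelike.

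An affine transformation that preserves each of two distinct level sets of $a$ preserves $a$. So $a$ is $\Gamma$-invariant and attains a maximum on $S=\Gamma K$. At a maximum point the tangent space of $S$ is $\ker a$, which contains the null vector $(-\theta,1)$. This is a contradiction.

**Step 2.** Reversing time replaces $f$ by $-f$, so we may assume that $|z|+f(z)\to+\infty$. We continue to write $\nu$ for the future unit normal.

Let $T>f(0)$ and $y=(0,T)$. For $x=(z,f(z))\in S$, set
$$q(x)=\langle x-y,x-y\rangle=\bigl(|z|+f(z)-T\bigr)\bigl(|z|-f(z)+T\bigr).$$
The first factor tends to $+\infty$, and the second is at least $T-f(0)>0$. So $q$ attains a minimum at some $p\in S$. Comparison with $z=0$ shows that $q(p)=-r^2$ with $r\ge T-f(0)$.

Since $p$ is a critical point of $q$, the vector $y-p$ is normal to $S$. It points to the future, because the first factor is negative at $p$. Hence $y=p+r\nu(p)$. Expanding the inequality $q(x)\ge-r^2$ gives
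$$\langle x-p,\nu(p)\rangle\le\frac{\langle x-p,x-p\rangle}{2r}\qquad\text{for all }x\in S.\tag{1}$$

Statement (1) remains true when $p$ is replaced by $\gamma p$. Letting $T\to\infty$, we therefore obtain pairs $(p_i,r_i)$ satisfying (1) with $p_i\in K$ and $r_i\to\infty$. Pass to a subsequence along which $p_i$ converges. Taking the limit in (1) for each fixed $x$ proves the lemma. ∎

## 4. The model space and a convex function

Define
$$h(u)=\sup_{x\in S}\langle x,u\rangle,\qquad B=\{u\in I:h(u)<\infty\}.$$
The function $h$ is sublinear and lower semicontinuous, so $B$ is a convex cone and a Borel set. By Lemma 1, $B$ is nonempty.

Let $W$ be the linear span of $B$, and write $\dim W=k+1$. The cone $B$ has nonempty interior in $W$, since it contains a basis of $W$ and all its positive combinations. Since $W$ contains a timelike vector, $E=W^\perp$ is positive definite and $V=W\oplus E$. Let $\pi:V\to E$ be the orthogonal projection. Our model space is
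$$X=\{u\in W\cap I:\langle u,u\rangle=-1\}\times E\;\cong\;\mathbb H^k\times\mathbb E^{n-k}.$$

Because $\gamma S=S$, we have $h(A_\gamma u)=h(u)+\langle b_\gamma,A_\gamma u\rangle$. Hence $A_\gamma$ preserves $B$, $W$ and $E$, and
$$\langle\gamma x,A_\gamma u\rangle-h(A_\gamma u)=\langle x,u\rangle-h(u)\qquad(x\in V,\ u\in B).\tag{2}$$
In particular, $\Gamma$ acts isometrically on $X$ by
$$\gamma(u,e)=\bigl(A_\gamma u,\ A_\gamma e+\pi(b_\gamma)\bigr).$$

Let $du$ be a Lebesgue measure on $W$. Each $A_\gamma$ preserves it, since a linear isometry of a nondegenerate form has determinant $\pm1$. For $x\in\Omega$, define
$$F(x)=\int_B e^{\langle x,u\rangle-h(u)}\,du.\tag{3}$$

To see that this converges, write $x=(z,f(z))+(0,\delta)$, where $\delta>0$ depends continuously on $x$. The definition of $h$ gives
$$\langle x,u\rangle-h(u)\le-\delta\,t(u).$$
On $I$, the Euclidean norm of $u$ is at most $\sqrt2\,t(u)$. So the integrand and all its $x$-derivatives decay exponentially in $u$, locally uniformly in $x$. Thus $F$ is smooth and positive, and we may differentiate under the integral sign.

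We obtain $dF_x(\xi)=\langle Y(x),\xi\rangle$, where
$$Y(x)=\int_B u\,e^{\langle x,u\rangle-h(u)}\,du.$$
The vector $Y(x)$ lies in $W\cap I$, being a positively weighted integral of vectors in that relatively open convex cone. Differentiating again gives
$$\langle dY_x(\xi),\xi\rangle=\int_B\langle\xi,u\rangle^2e^{\langle x,u\rangle-h(u)}\,du>0\qquad\text{for }0\ne\xi\in W.\tag{4}$$
The inequality is strict because $W$ is nondegenerate and $B$ has interior in $W$. Finally, (2) gives $F(\gamma x)=F(x)$ and $Y(\gamma x)=A_\gamma Y(x)$.

Since $Y$ never vanishes, every nonempty level set of $F$ is a smooth $\Gamma$-invariant hypersurface.

**Lemma 2.** *For every nonempty level set $\Sigma$ of $F$, the map*
$$G:\Sigma\to X,\qquad G(x)=\left(\frac{Y(x)}{\sqrt{-\langle Y(x),Y(x)\rangle}},\ \pi(x)\right),$$
*is an equivariant local diffeomorphism.*

*Proof.* Equivariance follows from the formulas above. Suppose that $\xi\in T_x\Sigma$ and $dG_x(\xi)=0$. The second component gives $\xi\in W$. The first gives $dY_x(\xi)=\lambda Y(x)$ for some $\lambda\in\mathbb R$. Therefore
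$$\langle dY_x(\xi),\xi\rangle=\lambda\,dF_x(\xi)=0,$$
and (4) forces $\xi=0$. Both $\Sigma$ and $X$ have dimension $n$. ∎

## 5. Flowing the slice to a level set

**Lemma 3.** *There is an equivariant local diffeomorphism from $S$ to a level set of $F$.*

*Proof.* For $\varepsilon>0$, the map $j(p)=p+\varepsilon\nu(p)$ is equivariant and sends $S$ into $\Omega$. For small $\varepsilon$ it is a spacelike immersion at every point of the compact set $K$, hence everywhere. Fix such an $\varepsilon$ and choose $c$ with $0<c<\min_K F\circ j$. Then $F>c$ on $j(S)$. Put $\Sigma=F^{-1}(c)$.

We claim that $F$ tends to $0$ along every maximal forward trajectory $x(s)$, $0\le s<s_*$, of $Y$ in $\Omega$. Since $Y$ takes values in $I$, the function $t(x(s))$ increases, and the trajectory stays in the closed cone $x(0)+\overline I\subset\Omega$. If $t(x(s))$ were bounded, the trajectory would stay in a compact subset of $\Omega$. Then $s_*=\infty$ and $\frac{d}{ds}t(x(s))$ would have a positive lower bound, a contradiction. So $t(x(s))\to\infty$ as $s\to s_*$.

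For each $u\in B$, the inclusion $x(s)-x(0)\in\overline I$ gives
$$\langle x(s)-x(0),u\rangle\le-\bigl(t(x(s))-t(x(0))\bigr)\bigl(t(u)-|z(u)|\bigr).$$
The right side is nonpositive and tends to $-\infty$. Dominated convergence in (3) proves the claim.

We also have $dF(Y)=\langle Y,Y\rangle<0$. So the trajectory of any $x\in\{F>c\}$ meets $\Sigma$ exactly once, and transversally. By the implicit function theorem, the hitting time $\tau(x)$ is smooth. Let $\phi_s$ be the flow of $Y$, and set $R(x)=\phi_{\tau(x)}(x)$. The map $R:\{F>c\}\to\Sigma$ is equivariant, and
$$dR_x(\xi)=(d\phi_{\tau(x)})_x\bigl(\xi+d\tau_x(\xi)\,Y(x)\bigr).$$
Thus $\ker dR_x$ is contained in the timelike line $\mathbb RY(x)$. Since $j$ is a spacelike immersion, $R\circ j:S\to\Sigma$ is an immersion. It is equivariant, and both manifolds have dimension $n$. ∎

## 6. Proof of the theorem

Suppose that $M$ is a spacelike slice of a flat spacetime. Lemmas 2 and 3 give a local diffeomorphism
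$$\Phi=G\circ R\circ j:\widetilde M\longrightarrow X\cong\mathbb H^k\times\mathbb E^{n-k},$$
equivariant for an isometric action of $\Gamma$ on $X$. The pullback of the metric of $X$ is $\Gamma$-invariant. It descends to a metric on $M$ locally isometric to $X$.

Conversely, let $g$ be a metric on $M$ locally isometric to $\mathbb H^k\times\mathbb E^{n-k}$. If $k\le1$, then $g$ is flat, and so is the Lorentzian metric $-ds^2+g$ on $(0,\infty)\times M$.

If $k\ge2$, put $g_H=-\operatorname{Ric}_g/(k-1)$. This tensor is globally defined, and in each local product chart it is the metric of the hyperbolic factor. Give $(0,\infty)\times M$ the Lorentzian metric
$$-ds^2+s^2g_H+(g-g_H).$$
Locally, this is the pullback of the Minkowski metric under $(s,u,e)\mapsto su+e\in\mathbb R^{k,1}\oplus\mathbb E^{n-k}$, where $u$ lies on the unit hyperboloid $\mathbb H^k$. So it is flat.

In both cases $\{1\}\times M$ is spacelike, and $\partial_s$ trivializes its normal bundle. ∎

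**Remark (holonomy).** By (B), $\Phi$ is a covering of the simply connected space $X$, hence a diffeomorphism. So the holonomy acts freely, properly discontinuously and cocompactly on $X$, and $M\cong X/\Gamma$. If the linear holonomy $\gamma\mapsto A_\gamma$ is irreducible, the nonzero invariant subspace $W$ equals $V$, and $M$ is hyperbolic. This recovers [Sc, Corollary 1.3] in every dimension.

## References

Section and theorem numbers refer to the arXiv versions.

[An] L. Andersson, *Constant mean curvature foliations of flat space-times*, Comm. Anal. Geom. **10** (2002), 1125–1150. arXiv:math/0110245.

[Ba] T. Barbot, *Globally hyperbolic flat spacetimes*, J. Geom. Phys. **53** (2005), 123–165. arXiv:math/0402257.

[Bo] F. Bonsante, *Flat spacetimes with compact hyperbolic Cauchy surfaces*, J. Differential Geom. **69** (2005), 441–521. arXiv:math/0311019.

[BF] F. Bonsante and F. Fillastre, *The equivariant Minkowski problem in Minkowski space*, Ann. Inst. Fourier **67** (2017). arXiv:1405.4376.

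[GV] G. J. Galloway and C. Vega, *Achronal limits, Lorentzian spheres, and splitting*, Ann. Henri Poincaré **15** (2014). arXiv:1211.2460.

[Ha] S. G. Harris, *Complete codimension-one spacelike immersions*, Classical Quantum Gravity **4** (1987), 1577–1585.

[Me] G. Mess, *Lorentz spacetimes of constant curvature*, preprint (1990); Geom. Dedicata **126** (2007), 3–45. arXiv:0706.1570.

[Sc] K. P. Scannell, *3-manifolds which are spacelike slices of flat spacetimes*, Classical Quantum Gravity **18** (2001). arXiv:math/0011021.

[Vi] È. B. Vinberg, *The theory of homogeneous convex cones*, Trudy Moskov. Mat. Obšč. **12** (1963), 303–358.
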